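\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,upgreek,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathsf N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\deq}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\prox}{\operatorname{prox}}

\title{A short proof of the $d^{1/6}$ bound for log-concave sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
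\maketitle

\begin{abstract}
Chen, Chewi, Lu, and Zhang showed that an $\alpha$-strongly log-concave target
on $\R^d$ with condition number $\kappa$ can be sampled to accuracy
$\sqrt\alpha\,W_2\le\eps$ with
$\widetilde O(\kappa^2+\kappa^{7/6}d^{1/6}/\eps^{1/3})$ queries. We give a
short proof, using a leapfrog step with an averaged force. The proof needs no
smoothed target and no derivative of the potential beyond the second. It also
removes the $\kappa^2$ term and one logarithm. The same lemmas give a shorter
proof of the guarantee for their own algorithm, smoothed Picard Hamiltonian
Monte Carlo.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi\propto\exp(-V)$ be a density on $\R^d$ whose potential
$V\in C^2(\R^d)$ obeys
\begin{equation}\label{eq:curvature}
 0\prec\alpha I\preceq\nabla^2V\preceq\beta I\,,\qquad \kappa\deq\beta/\alpha\,.
\end{equation}
The main theorem of Chen, Chewi, Lu, and Zhang \cite[Theorem~1.1]{Picard} says
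that their smoothed Picard Hamiltonian Monte Carlo (HMC) algorithm reaches
$\sqrt\alpha\,W_2\le\eps$ with
$O(\{\kappa^2+\kappa^{7/6}d^{1/6}\eps^{-1/3}\}\log^4(\kappa d/\eps))$ gradient
and proximal queries in expectation. Our first result is a slightly better
bound, under the same hypotheses, for a simpler sampler.

\begin{theorem}[$W_2$ guarantee]\label{thm:main}
Let $V$ satisfy \eqref{eq:curvature}, let $0<\eps\le1/2$, and let a point
$x_{\rm ref}$ with $|\nabla V(x_{\rm ref})|\le\sqrt{\alpha d}$ be given. With
suitable parameters, the output law $\widehat\pi$ of Algorithm~\ref{alg:main}
satisfies $\sqrt\alpha\,W_2(\widehat\pi,\pi)\le\eps$. Every run makes
\[
 O\Bigl(\frac{\kappa^{7/6}d^{1/6}}{\eps^{1/3}}\log^3\frac{\kappa d}{\eps}\Bigr)
\]
gradient queries and no proximal query.
\end{theorem}

The argument in \cite{Picard} has five substantial components:
\begin{enumerate}[label=(\roman*),nosep]
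\item bounds on all derivatives of a smoothed potential, from Caffarelli's
theorem and a Malliavin formula for cumulants;
\item Sobolev bounds for powers of the Hamiltonian generator;
\item a local error framework that separates weak from strong errors;
\item a second-order $W_2$ estimate, proved by It\^o calculus along a heat flow;
\item a rejection sampler on path space (FORS), which removes the smoothing.
\end{enumerate}
The proof of Theorem~\ref{thm:main}, given in full in Section~\ref{sec:proof},
has no counterpart of (i), (ii), (iii), or (v). In place of (iv) it uses
integration by parts and the Gaussian Poincar\'e inequality.

Theorem~\ref{thm:main} contains the query bound of \cite{Picard}. Since their
statement names a particular algorithm, we also prove it for that algorithm.

\begin{theorem}[Smoothed Picard HMC]\label{thm:picard}
Under the hypotheses of Theorem~\ref{thm:main} and with suitable parameters,
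the output law $\widehat\pi$ of \cite[Algorithm~3.2]{Picard} satisfies
$\sqrt\alpha\,W_2(\widehat\pi,\pi)\le\eps$, and the number of gradient and
proximal queries is
\[
 O\Bigl(\Bigl\{\kappa^2+\frac{\kappa^{7/6}d^{1/6}}{\eps^{1/3}}\Bigr\}
 \log^3\frac{\kappa d}{\eps}\Bigr)\,.
\]
Its terminal FORS routine can be stopped at its Gaussian initialization.
\end{theorem}

This is proved in Section~\ref{sec:picard}, which is not needed for
Theorem~\ref{thm:main}. That proof keeps (ii), obtains (i) from the Poincar\'e
inequality, and again avoids (iii) and (v). We do not treat the warm start and
high-accuracy results of \cite{Picard}.

\paragraph{Related work.}
Conditioning on a noisy copy of the position is the basis of the proximal
sampler \cite{LST21,CCSW22}, and reflecting a Gibbs update about its center is
over-relaxation \cite{Adl81}. The closest algorithms to ours are the proximal
bouncy particle sampler \cite{PBPS} and reflected proximal dynamics
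\cite{YGC26}. Both reflect the auxiliary variable and then run a conditional
oscillator for half a period, as we do. They correct for the non-harmonic force
by random events, and need $\widetilde O(\sqrt\kappa\,d^{1/4})$ queries for high
accuracy from a warm start. We instead expand the half-turn to first order and
apply a quadrature rule to its conditional mean.

The principle that centered noise has a second-order effect in $W_2$ appears in
\cite{PW26} and \cite[Lemma~4.11]{Picard}. It is extended to a non-Gaussian base
measure in \cite{Midpoint}, where cancellation at stationarity gives a $d^{1/4}$
rate for a midpoint method. Lemma~\ref{lem:mean} is an estimate of this kind,
and our contribution to it is the short proof. Contraction in a twisted norm
is standard \cite{CCBJ18}.

At fixed condition number and total variation accuracy, every positive power of
$d$ is now attainable \cite{OAI26}; see also \cite{GYH26}. The construction in
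\cite{OAI26} is recursive and uses stronger tensor estimates than
\cite{Picard}. The Appell polynomial argument in Lemma~\ref{lem:score}(b) is
known: see \cite{Ans04} for the polynomials and \cite[Section~3.1]{OAI26} for
their application to smoothed scores. Lemma~\ref{lem:score}(a) and
Lemma~\ref{lem:generator} are versions of \cite[Lemmas~4.2 and~4.14]{Picard},
and our proof of the latter follows theirs. None of these recent results is
used without proof.

\section{Preliminaries}\label{sec:prelim}

We use $2\beta$ as the smoothness parameter in both algorithms, that is, we
replace $V$ by $V(\cdot/\sqrt{2\beta})$. From now on,
\begin{equation}\label{eq:normal}
 \tfrac1{2\kappa}I\preceq\nabla^2V\preceq\tfrac12I\,,\qquad
 |\nabla V(x_{\rm ref})|\le\sqrt d\,,
\end{equation}
and it suffices to reach $W_2(\widehat\pi,\pi)\le\sqrt\kappa\,\eps$.

We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, and
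$\norm Z\deq(\E|Z|^2)^{1/2}$. A random vector inside $W_2$ stands for its law.
Put $\gamma\deq\cN(0,I)$ and $\mathfrak L\deq\log(\kappa d/\eps)\ge\log2$.
The constants $c,C>0$, and those implicit in $O(\cdot)$, are universal. We use
the convexity of $W_2^2$ under mixtures, the invariance of the Gibbs measure
under Hamiltonian flow, and the following textbook facts.

\paragraph{Poincar\'e inequality.}
If $\nu\propto\exp(-W)$ and $\nabla^2W\succeq aI\succ0$, then
$\operatorname{Var}_\nu\phi\le a^{-1}\,\E_\nu|\nabla\phi|^2$
\cite[Section~4.8]{BGL14}.

\paragraph{Integration by parts.}
Call a law $\nu\propto\exp(-W)$ on $\R^m$ \emph{$B$-smooth} if $W\in C^2$,
$-BI\preceq\nabla^2W\preceq BI$, and all moments of $\nu$ are finite. The adjoint
of the gradient in $L^2(\nu)$ is
$\delta_\nu f\deq\ip{\nabla W}f-\operatorname{div}f$. If $f$ is a $C^1$ vector
field and $f,\nabla f$ have polynomial growth, then
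\begin{equation}\label{eq:div}
 \E_\nu(\delta_\nu f)^2
 =\E_\nu\ip f{\nabla^2W\,f}+\E_\nu\sum_{i,j}\partial_if_j\,\partial_jf_i
 \le B\,\E_\nu|f|^2+\E_\nu|\nabla f|^2\,.
\end{equation}
For smooth $f$ this follows by using adjointness twice, with
$\partial_i\delta_\nu f=\delta_\nu\partial_if+(\nabla^2W\,f)_i$; mollification
gives the general case. Also $\E_\nu|\nabla W|^2=\E_\nu\Delta W\le Bm$. Hence,
for $X\sim\pi$, strong convexity gives
\begin{equation}\label{eq:init}
 \norm{X-x_{\rm ref}}\le2\kappa\,\norm{\nabla V(X)-\nabla V(x_{\rm ref})}
 \le4\kappa\sqrt d\,.
\end{equation}

\paragraph{Hermite expansion.}
For $s\in[-1,1]$ and $G\sim\gamma$, the Mehler operator
$T_s\phi(u)\deq\E\phi(su+\sqrt{1-s^2}\,G)$ multiplies each Hermite polynomial of
total degree $k$ by $s^k$. These polynomials form an orthogonal basis of
$L^2(\gamma)$. A polynomial $\phi$ of degree at most $k$ satisfies
$\E_\gamma|\nabla\phi|^2\le k\,\E_\gamma\phi^2$. See \cite[Section~2.7]{BGL14}.

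\paragraph{Benamou--Brenier bound.}
Let $S_t=S_0+tZ$ with $S_0,Z$ square-integrable. Suppose that
\begin{equation}\label{eq:BB}
 |\E\ip{\nabla\varphi(S_t)}Z|\le M\,\norm{\nabla\varphi(S_t)}
 \qquad\text{for all }t\in[0,1]\,,\ \varphi\in C_c^\infty\,.
\end{equation}
Then $W_2(S_0,S_1)\le M$. Indeed, by \cite[Theorem~8.3.1]{AGS08}, this Lipschitz
curve of laws solves a continuity equation whose velocity, for almost every
$t$, lies in the $L^2$ closure of such gradients and has norm equal to the
metric speed. Condition \eqref{eq:BB} bounds that norm by $M$.

\section{Technical overview}

\subsection{The half-turn}

Let $(X,P)\sim\Pi\deq\pi\otimes\gamma$. A leapfrog step of length $2h$ drifts to
$Y=X+hP$, updates the momentum, and drifts again. In terms of positions, it
approximately reflects $X$ through the point $\bar Y=Y-h^2\nabla V(Y)$.

Given $Y$, the variable $U=(X-\bar Y)/h$ has a law $\nu\propto\exp(-\rho)\,\gamma$
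with $0\preceq\nabla^2\rho\preceq h^2I$. The Hamiltonian flow for $\nu$ is close
to a harmonic oscillator. Running it for time $\uppi$ therefore sends $U$ close
to $-U$, and it preserves $\nu$ exactly. To first order in $\rho$, the endpoint
is $-U-F_0(U,G)$, where $G\sim\gamma$ is the initial velocity and
\begin{equation}\label{eq:F0}
 F_0(u,v)\deq\int_0^\uppi\nabla\rho(u\cos t+v\sin t)\sin t\,\dd t
 =\int_{-1}^1\nabla\rho\bigl(su+\sqrt{1-s^2}\,v\bigr)\,\dd s\,.
\end{equation}
Our algorithm replaces this integral by a finite sum.

\subsection{The integrator and the \texorpdfstring{$W_2$}{W2} guarantee}

\paragraph{Dyadic quadrature.}
Fix an integer $n\ge2$ and set $\eta\deq2^{-n}$, $h\deq\sqrt\eta$. On each of the
intervals $\pm[1-2^{1-i},1-2^{-i}]$, $1\le i\le n$, place the $n$-point
Gauss--Legendre rule, which has positive weights and is exact for polynomials of
degree less than $2n$. This gives nodes $s_j$ and weights $w_j$,
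$1\le j\le2n^2$, of total weight $2-2\eta$. Put $w_0\deq2\eta$, so that
$\sum_{j\ge0}w_j=2$.

\begin{algorithm}[Averaged leapfrog]\label{alg:main}
Start from $x=x_{\rm ref}$ and $p\sim\gamma$. Apply the following update $N$
times, with fresh independent $G,\zeta\sim\gamma$ each time, and return the
position.
\begin{enumerate}
\item Set $y\deq x+hp$ and $\bar y\deq y-\eta\nabla V(y)$.
\item Set $z_0\deq y$ and $z_j\deq\bar y+s_j(x-\bar y)+h\sqrt{1-s_j^2}\,G$ for
$j\ge1$.
\item Set $p'\deq p-h\sum_{j\ge0}w_j\nabla V(z_j)$ and $x'\deq y+hp'$.
\item Move to $\bigl(x',\ (1-2h)\,p'+\sqrt{1-(1-2h)^2}\,\zeta\bigr)$.
\end{enumerate}
\end{algorithm}

\paragraph{Analysis.}
The update contracts at rate $h/\kappa$ for every value of the noise, so we only
need its error when started from $\Pi$. This error has three parts, each
$O(h^4\sqrt d)$.
\begin{itemize}
\item \textbf{Expansion error.} The terms omitted in \eqref{eq:F0} are of second
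order in $\rho$ (Lemma~\ref{lem:osc}).
\item \textbf{Variance.} The sum need not approximate the integral for a given
$G$. Up to second order, only their means over $G$ affect the law of the output
(Lemma~\ref{lem:mean}).
\item \textbf{Bias.} The mean of the integrand is $T_s\nabla\rho$, so the rule only
has to integrate the scalar functions $s^k$ (Lemma~\ref{lem:quad}).
\end{itemize}
The accumulated error is $O(\kappa h^3\sqrt d)$, which leads to the exponent
$1/6$.

\section{Proof of the \texorpdfstring{$W_2$}{W2} guarantee}\label{sec:proof}

\subsection{Two perturbation estimates}

\begin{lemma}[Perturbed oscillator]\label{lem:osc}
Let $\rho\in C^2(\R^d)$ satisfy $0\preceq\nabla^2\rho\preceq\eta I$ for some
$\eta>0$. Let $\nu\propto\exp(-\rho)\,\gamma$, $(U,G)\sim\nu\otimes\gamma$, and
$r\deq\norm{\nabla\rho(U)}$. Then, with $F_0$ as in \eqref{eq:F0},
\[
 W_2(\nu,\gamma)\le r\,,\qquad W_2\bigl(-U-F_0(U,G),\,\nu\bigr)\le2\eta r\,.
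\]
\end{lemma}

\begin{proof}
Solve $\ddot u_t=-u_t-\nabla\rho(u_t)$ with $(u_0,\dot u_0)=(U,G)$. This flow
preserves $\nu\otimes\gamma$, so $u_t\sim\nu$ for all $t$. By variation of
constants,
\[
 u_t=U\cos t+G\sin t-\int_0^t\sin(t-s)\,\nabla\rho(u_s)\,\dd s\,.
\]
Thus $\norm{u_t-U\cos t-G\sin t}\le(1-\cos t)\,r$ for $0\le t\le\uppi$. Taking
$t=\uppi/2$ gives the first claim. Substituting this bound into the formula for
$u_\uppi$ gives
\[
 \norm{u_\uppi+U+F_0(U,G)}\le\eta r\int_0^\uppi(1-\cos s)\sin s\,\dd s=2\eta r\,.
 \qedhere
\]
\end{proof}

\begin{lemma}[Reduction to conditional means]\label{lem:mean}
Let $U$ have a $2$-smooth law $\nu$ on $\R^m$, and let $G$ be an independent
standard Gaussian in $\R^{m'}$. Let $F_0,F_1:\R^m\times\R^{m'}\to\R^m$ be any
$L$-Lipschitz $C^1$ maps, and put $\bar f(u)\deq\E[F_1(u,G)-F_0(u,G)]$. Then
\[
 W_2\bigl(U+F_0(U,G),\,U+F_1(U,G)\bigr)\le\norm{\bar f(U)}+6L^2\sqrt m\,.
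\]
\end{lemma}

\begin{proof}
All functions of $(u,v)$ are evaluated at $(U,G)$. Let $f\deq F_1-F_0-\bar f$.
The Gaussian Poincar\'e inequality in $v$ gives $\norm f\le2L\sqrt m$. Since
$\nabla_uf$ is $\nabla_u(F_1-F_0)$ minus its mean given $U$, also
$\norm{\nabla_uf}\le2L\sqrt m$. Let $\delta_\nu$ act on $u$. By \eqref{eq:div},
and because $\E f(u,G)=0$ for all $u$,
\[
 \norm{\delta_\nu f}\le4L\sqrt m\,,\qquad \E[\delta_\nu f\mid U]=0\,.
\]
Let $S_t(u,v)\deq u+(1-t)F_0(u,v)+tF_1(u,v)$. Fix $t\in[0,1]$ and
$\varphi\in C_c^\infty$, and set $\Phi\deq\varphi\circ S_t$ and
$a\deq\norm{\nabla\varphi(S_t)}$. By the chain rule,
\[
 \norm{\nabla_u\Phi-\nabla\varphi(S_t)}\le La\,,\qquad\norm{\nabla_v\Phi}\le La\,.
\]
Integrate by parts in $u$, then use the Poincar\'e inequality in $v$:
\[
 |\E\ip{\nabla_u\Phi}f|
 =\bigl|\E\bigl[(\Phi-\E[\Phi\mid U])\,\delta_\nu f\bigr]\bigr|
 \le La\cdot4L\sqrt m\,.
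\]
Replacing $\nabla_u\Phi$ by $\nabla\varphi(S_t)$ costs at most
$La\cdot2L\sqrt m$. Therefore
\[
 |\E\ip{\nabla\varphi(S_t)}{F_1-F_0}|\le a\,\bigl(\norm{\bar f}+6L^2\sqrt m\bigr)\,,
\]
which is \eqref{eq:BB}.
\end{proof}

\subsection{Contraction}

The norm $|(x,p)|_*\deq(|x|^2+|x+2p|^2)^{1/2}$ is equivalent to the Euclidean
norm, with universal constants. Given $(x,p)$ and a symmetric matrix $H$ with
$\frac1{2\kappa}I\preceq H\preceq\frac12I$, put $\cD\deq|p|^2+\ip x{Hx}$. Call a
vector $e$ \emph{$\theta$-small} if
\[
 |e|\le\theta\sqrt{\cD}\qquad\text{and}\qquad|\ip xe|\le\theta\cD\,.
\]
For example, $Hx$ is $1$-small.

\begin{lemma}[Contraction criterion]\label{lem:contr}
There is a universal $c_0\in(0,1)$ such that, if $0<\tau\le c_0$, the vectors
$e_1,e_2$ are $c_0$-small, and
\begin{equation}\label{eq:form}
 x^+=x+\tau\,(p+e_1)\,,\qquad p^+=p-\tau\,(p+Hx+e_2)\,,
\end{equation}
then $|(x^+,p^+)|_*\le(1-\frac\tau{16\kappa})\,|(x,p)|_*$.
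\end{lemma}

\begin{proof}
We have $x^++2p^+=x+2p-\tau\,(p+2Hx-e_1+2e_2)$. Expanding both squares gives
\[
 |(x^+,p^+)|_*^2-|(x,p)|_*^2\le-4\tau\,(\cD+2\ip p{Hx})+Cc_0\tau\cD\,.
\]
Since $|Hx|^2\le\frac12\ip x{Hx}$, we have $2\,|\ip p{Hx}|\le\cD/\sqrt2$. As
$4-2\sqrt2>1$, the right side is at most $-\tau\cD$ for small $c_0$. Finally,
$|(x,p)|_*^2\le3|x|^2+8|p|^2\le8\kappa\cD$.
\end{proof}

Suppose a kernel $K$ is given by a random map that always contracts
$|\cdot|_*$ by $1-\frac\tau{16\kappa}$. For the associated Wasserstein distance
$W_*$ and any laws $\mu,\mu'$, the triangle inequality gives
$W_*(\mu K,\mu')\le(1-\frac\tau{16\kappa})\,W_*(\mu,\mu')+W_*(\mu'K,\mu')$.
Iterating,
\begin{equation}\label{eq:global}
 W_2(\mu K^N,\mu')\le C\exp\Bigl(-\frac{N\tau}{16\kappa}\Bigr)W_2(\mu,\mu')
 +\frac{C\kappa}\tau\,W_2(\mu'K,\mu')\,.
\end{equation}

\begin{proposition}[Contraction]\label{prop:contr}
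If $h\le c$, the update in Algorithm~\ref{alg:main} contracts $|\cdot|_*$ by
$1-\frac h{8\kappa}$ for every $(G,\zeta)$.
\end{proposition}

\begin{proof}
Run two copies with the same noise. Let $(x,p)$ denote the difference of the
inputs, and write $\Delta$ for other differences. Then
$\Delta\nabla V(z_j)=H_j\,\Delta z_j$, where $H_j$ is an average of Hessians of
$V$. The numbers $\lambda_j\deq w_j/2$ sum to one; take
$H\deq\sum_{j\ge0}\lambda_jH_j$. We have $\Delta z_j=x+v_j$, where
\[
 v_0=hp\,,\qquad v_j=(1-s_j)\,\{h\,(I-h^2H_0)\,p-h^2H_0x\}\quad(j\ge1)\,.
\]
Note that $\sum_j\lambda_j|H_jx|^2\le\ip x{Hx}\le\cD$. Since $\lambda_0=h^2$,
this gives $h\,|H_0x|\le\sqrt{\cD}$, and so $|v_j|\le4h\sqrt{\cD}$ for all $j$.
By Cauchy--Schwarz, $e\deq\sum_j\lambda_jH_jv_j$ is $4h$-small.

Now $\Delta p'=p-2h\,(Hx+e)$. Hence the difference of the outputs has the form
\eqref{eq:form} with
\[
 \tau=2h\,,\qquad e_1=-h\,(Hx+e)\,,\qquad e_2=e-2h\,(Hx+e)\,.
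\]
Both vectors are $Ch$-small, so Lemma~\ref{lem:contr} applies.
\end{proof}

\subsection{Local error bound}

\begin{lemma}[Quadrature]\label{lem:quad}
For every integer $k\ge0$,
$\bigl|\sum_{j\ge1}w_js_j^k-\int_{-1}^1s^k\,\dd s\bigr|\le4\eta$.
\end{lemma}

\begin{proof}
If one of our intervals has half-length $a$, its midpoint is $\pm(1-3a)$. The
complex disc of radius $3a$ about this point lies in the unit disc, where
$|s^k|\le1$. By Cauchy's estimates, the Taylor polynomial of degree $2n-1$ at
the midpoint approximates $s^k$ on the interval within
$\sum_{l\ge2n}3^{-l}=\frac32\,9^{-n}$. The rule is exact on this polynomial and
has positive weights, so its error is at most $3\cdot9^{-n}$ times the length of
the interval. The part of $[-1,1]$ left uncovered has length $2\eta$. The total
error is at most $6\cdot9^{-n}+2\eta\le4\eta$.
\end{proof}

\begin{proposition}[One step from stationarity]\label{prop:local}
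The kernel $K$ of one update in Algorithm~\ref{alg:main} satisfies
$W_2(\Pi K,\Pi)\le54\,h^4\sqrt d$.
\end{proposition}

\begin{proof}
The momentum refreshment in step 4 preserves $\Pi$ and does not increase $W_2$.
It is therefore enough to bound $W_2((X',P'),\Pi)$, where $(X',P')$ results from
steps 1--3 applied to $(X,P)\sim\Pi$.

\smallskip\noindent\textbf{Conditioning.}
Condition on $Y\deq X+hP=y$, and put $b\deq\nabla V(y)$ and
$U\deq(X-\bar y)/h=hb-P$. The conditional density of $X$ is proportional to
$\exp(-V(x)-|x-y|^2/(2\eta))$. Hence $U$ has law $\nu\propto\exp(-\rho)\,\gamma$,
where
\[
 \rho(u)\deq V(\bar y+hu)-h\,\ip bu\,,\qquad 0\preceq\nabla^2\rho\preceq\eta I\,.
\]
Let $F_1(u,v)\deq\sum_{j\ge1}w_j\nabla\rho(s_ju+\sqrt{1-s_j^2}\,v)$. Then
\[
 F_1(U,G)=h\sum_{j\ge1}w_j\,\{\nabla V(z_j)-b\}=h\sum_{j\ge0}w_j\nabla V(z_j)-2hb\,.
\]
In terms of the $\sqrt2$-Lipschitz map $A(u)\deq(\bar y+hu,\,u-hb)$, this gives
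\begin{equation}\label{eq:A}
 (X',P')=A\bigl(-U-F_1(U,G)\bigr)\,,\qquad\text{whereas}\qquad(X,-P)=A(U)\,.
\end{equation}

\smallskip\noindent\textbf{Conditional error.}
Let $r_y\deq\norm{\nabla\rho}_{L^2(\nu)}$ and let $F_0$ be as in \eqref{eq:F0}.
Both $F_0$ and $F_1$ are $C^1$ and $2\eta$-Lipschitz. The difference of their
means over $G$ is the $4\eta$-Lipschitz function
\[
 \bar f=\Bigl(\sum_{j\ge1}w_jT_{s_j}-\int_{-1}^1T_s\,\dd s\Bigr)\nabla\rho\,.
\]
The operator in parentheses is diagonal in the Hermite basis, so by
Lemma~\ref{lem:quad} its norm on $L^2(\gamma)$ is at most $4\eta$. Using
$W_2(\nu,\gamma)\le r_y$ twice to change the measure,
\[
 \norm{\bar f}_{L^2(\nu)}\le4\eta r_y+4\eta\,\norm{\nabla\rho}_{L^2(\gamma)}
 \le4\eta r_y+4\eta\,(1+\eta)\,r_y\le12\eta r_y\,.
\]
Lemma~\ref{lem:mean} with $L=2\eta$ and Lemma~\ref{lem:osc} now give
\begin{equation}\label{eq:cond}
 W_2\bigl(-U-F_1(U,G),\,\nu\bigr)\le14\eta r_y+24\eta^2\sqrt d\,.
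\end{equation}

\smallskip\noindent\textbf{Averaging.}
Since $\nabla\rho(U)=h\,\{\nabla V(X)-\nabla V(Y)\}$ and $Y-X=hP$, we have
$\E r_Y^2\le\eta^2d$. Unconditionally, $(X,-P)\sim\Pi$. By \eqref{eq:A},
\eqref{eq:cond}, and the convexity of $W_2^2$,
\[
 W_2\bigl((X',P'),\Pi\bigr)\le38\sqrt2\,\eta^2\sqrt d\le54\,h^4\sqrt d\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take the least $n$ such that $h=2^{-n/2}\le c\,(\eps/\sqrt{\kappa d})^{1/3}$, and
let $N\deq\lceil C\kappa\mathfrak L/h\rceil$. Apply \eqref{eq:global} with
$\mu=\delta_{x_{\rm ref}}\otimes\gamma$ and $\mu'=\Pi$. By \eqref{eq:init} and
Propositions~\ref{prop:contr} and~\ref{prop:local},
\[
 W_2(\widehat\pi,\pi)
 =O\Bigl(\kappa\sqrt d\,\exp\Bigl(-\frac{Nh}{8\kappa}\Bigr)+\kappa h^3\sqrt d\Bigr)\,.
\]
This is at most $\sqrt\kappa\,\eps$ if $c$ is small and $C$ is large. Since
$n=O(\mathfrak L)$, the number of gradient queries is
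$(2n^2+1)\,N=O(\kappa^{7/6}d^{1/6}\eps^{-1/3}\mathfrak L^3)$. \qed

\section{Smoothed Picard HMC}\label{sec:picard}

We now prove Theorem~\ref{thm:picard}. From Section~\ref{sec:proof} we use only
Lemmas~\ref{lem:osc}--\ref{lem:contr} and \eqref{eq:global}. In this section the
parameters are
\[
 \eta\deq c\min\Bigl\{\frac1{\kappa^2},\Bigl(\frac{\eps^2}{\kappa d}\Bigr)^{1/3}\Bigr\}\,,
 \qquad J\deq\Bigl\lceil\frac32\log_2\frac1\eta\Bigr\rceil\,,
 \qquad h\deq\frac{\sqrt\eta}{6J}\,,
 \qquad N\deq\Bigl\lceil\frac{C\kappa\mathfrak L}h\Bigr\rceil\,.
\]
We abbreviate $\mathcal E\deq\eta^{3/2}\sqrt d$, so that
$\kappa\mathcal E\le c^{3/2}\sqrt\kappa\,\eps$.

\subsection{Setup and smoothing estimates}

Let $t_j\deq\frac h2\,(1-\cos\frac{(j-1)\uppi}{J-1})$, $1\le j\le J$, with
Lagrange basis polynomials $\ell_j$. Put $\omega_j\deq\int_0^h\ell_j$ and
$\omega_{ij}\deq\int_0^{t_i}(t_i-t)\,\ell_j(t)\,\dd t$. It is classical that
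$\omega_j\ge0$ \cite{Imh63} and that
$\Lambda\deq\sup_{[0,h]}\sum_j|\ell_j|\le1+\frac2\uppi\log J$
\cite[Theorem~15.2]{Tre19}. Since $\sum_j\ell_j=1$ and $1\le\Lambda\le2\sqrt J$,
\begin{equation}\label{eq:weights}
 \sum_j\omega_j=h\,,\qquad\sum_j\omega_{ij}=\frac{t_i^2}2\,,\qquad
 \sum_j|\omega_{ij}|\le\Lambda h^2\,,\qquad\Lambda^2h\le\sqrt\eta\,.
\end{equation}

The map $\prox\deq(\mathrm{id}+\eta\nabla V)^{-1}$ is $C^1$ and $1$-Lipschitz.
Put $\widehat g(y;G)\deq\nabla V(\prox(y)+\sqrt\eta\,G)$. For independent
$G_j,G_j'\sim\gamma$, define the random map $\Psi$ by
\begin{align*}
 y_i&\deq x+t_ip-\sum_j\omega_{ij}\,\widehat g(x+t_jp;G_j)\,,\\
 \Psi(x,p)&\deq\Bigl(x+hp-\sum_j\omega_{Jj}\,\widehat g(y_j;G_j')\,,\
 p-\sum_j\omega_j\,\widehat g(y_j;G_j')\Bigr)\,.
\end{align*}
One phase of smoothed Picard HMC applies $\Psi$ between two independent
refreshments $p\mapsto\mathrm e^{-h/2}p+\sqrt{1-\mathrm e^{-h}}\,\zeta$. The
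algorithm runs $N$ phases from $\delta_{x_{\rm ref}}\otimes\gamma$. From the final
position $y$, a terminal routine then draws an approximate sample from
\[
 R_y(\dd x)\propto\exp\bigl(-V(x)-|x-y|^2/(2\eta)\bigr)\,\dd x\,.
\]

Let $\pi_\eta\deq\pi*\cN(0,\eta I)\propto\exp(-V_\eta)$,
$\Pi_\eta\deq\pi_\eta\otimes\gamma$, and $g\deq\nabla V_\eta$. Bayes' rule gives
$\pi=\int R_y\,\pi_\eta(\dd y)$, and differentiating the convolution gives
$g(y)=\E_{R_y}\nabla V$.

\begin{lemma}[The smoothed score]\label{lem:score}
For every $y\in\R^d$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $W_2(R_y,\cN(\prox(y),\eta I))\le\mathcal E$. Consequently,
$|\E\widehat g(y;G)-g(y)|\le\mathcal E$ and
$\norm{\widehat g(y;G)-g(y)}\le2\sqrt{\eta d}$.
\item $|\nabla^k\ip vg(y)|\le k!\,\eta^{(1-k)/2}\,|v|$ for $v\in\R^d$ and
$k\ge1$. In particular, $g$ is $1$-Lipschitz and $\pi_\eta$ is $1$-smooth.
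\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z\deq\prox(y)$ and $X\sim R_y$. The law of $U\deq(X-z)/\sqrt\eta$ is as
in Lemma~\ref{lem:osc}, with
$\rho(u)=V(z+\sqrt\eta\,u)-\sqrt\eta\,\ip{\nabla V(z)}u$. As $\rho$ is convex and
$\nabla\rho(0)=0$, we have $\E|U|^2\le\E\ip U{U+\nabla\rho(U)}=d$. Thus
$W_2(U,\gamma)\le r\le\eta\sqrt d$, which rescales to the first claim. The other
two follow from the Lipschitz bound on $\nabla V$ and the Gaussian Poincar\'e
inequality.

(b) The density of $R_{y+\eta\theta}$ relative to $R_y$ is
$q_\theta(x)=\exp\ip\theta x/\E\exp\ip\theta X$. For a symmetric $k$-tensor $T$,
define the polynomial
$A_T(x)\deq\ip T{\nabla_\theta^kq_\theta(x)|_{\theta=0}}$. For $k\ge1$, the
identities $\E q_\theta(X)=1$ and $\partial_{x_i}q_\theta=\theta_iq_\theta$ give
\[
 \E A_T(X)=0\,,\qquad\partial_iA_T=k\,A_{T_i}\,,
\]
where $T_i$ is the slice of $T$ with first index $i$. The law $R_y$ has
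Poincar\'e constant at most $\eta$, so
$\norm{A_T(X)}^2\le\eta k^2\sum_i\norm{A_{T_i}(X)}^2$. By induction,
$\norm{A_T(X)}\le k!\,\eta^{k/2}\,|T|$. One more use of the Poincar\'e inequality
gives
\[
 \eta^k\,\bigl\langle T,\nabla^k\ip vg(y)\bigr\rangle
 =\operatorname{Cov}\bigl(\ip v{\nabla V(X)},A_T(X)\bigr)
 \le\sqrt\eta\,|v|\cdot k!\,\eta^{k/2}\,|T|\,.\qedhere
\]
\end{proof}

\begin{lemma}[Powers of the generator]\label{lem:generator}
Let $\cL\deq\ip p{\nabla_x}-\ip{g(x)}{\nabla_p}$. Then
$\norm{\cL^Jg}_{L^2(\Pi_\eta)}\le3^J(J!)^{3/2}\eta^{-J/2}\sqrt d$.
\end{lemma}

\begin{proof}
All norms are in $L^2(\Pi_\eta)$. Let $F(x,p)$ be a polynomial of degree at most
$k$ in $p$, smooth in $x$, with derivatives of polynomial growth. The mixed
second derivatives cancel in
$\delta_\gamma(\nabla_xF)-\delta_{\pi_\eta}(\nabla_pF)$, leaving $\cL F$. By
\eqref{eq:div} and the gradient bound for polynomials,
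\[
 \norm{\cL F}\le\sqrt{k+1}\,\bigl(\norm F+2\,\norm{\nabla_xF}\bigr)\,.
\]
Summing over entries extends this to tensor-valued $F$.

By the Leibniz rule, $\cL\nabla_x^jF-\nabla_x^j\cL F$ consists of $\binom jl$
terms for each $1\le l\le j$. Each is an index permutation of
$\sum_i\nabla^lg_i\otimes\partial_{p_i}\nabla_x^{j-l}F$, so by
Lemma~\ref{lem:score}(b) it has norm at most
$l!\,\eta^{(1-l)/2}\sqrt k\,\norm{\nabla_x^{j-l}F}$. With
$a_j(F)\deq\eta^{j/2}\norm{\nabla_x^jF}/j!$, we obtain
\begin{align*}
 a_j(\cL F)&\le\sqrt{k+1}\,\Bigl\{a_j(F)+\frac{2(j+1)}{\sqrt\eta}\,a_{j+1}(F)
 +\sqrt\eta\sum_{i<j}a_i(F)\Bigr\}\\
 &\le3\,(j+1)\sqrt{\frac{k+1}\eta}\,\max_{i\le j+1}a_i(F)\,.
\end{align*}
We have $a_0(g)\le\sqrt d$ by integration by parts, and $a_i(g)\le\sqrt d$ for
$i\ge1$ by Lemma~\ref{lem:score}(b). Apply the display to $F=\cL^kg$ and
$j\le J-1-k$, successively for $k=0,\dots,J-1$.
\end{proof}

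\subsection{Local error bound}

\begin{proposition}[One phase from stationarity]\label{prop:phase}
The kernel $K$ of one phase satisfies $W_2(\Pi_\eta K,\Pi_\eta)\le Ch\mathcal E$.
\end{proposition}

\begin{proof}
The refreshments preserve $\Pi_\eta$ and do not increase $W_2$, so it suffices to
treat $\Psi(X,P)$ for $(X,P)\sim\Pi_\eta$. Put
$\bar\Psi\deq\E[\Psi(X,P)\mid X,P]$.

\smallskip\noindent\textbf{Conditional mean.}
Let $(X_t,P_t)\sim\Pi_\eta$ be the exact Hamiltonian flow from $(X,P)$:
\[
 X_t=X+tP-\int_0^t(t-s)\,g(X_s)\,\dd s\,,\qquad P_t=P-\int_0^tg(X_s)\,\dd s\,.
\]
For $t\le h$, stationarity gives $\norm{X_t-X}\le h\sqrt d$. By
Lemma~\ref{lem:score}, both $g(X_t)$ and $\widehat g(X+t_jP;G_j)$ are then within
$3\sqrt{\eta d}$ of $g(X)$ in $L^2$. By \eqref{eq:weights},
$\norm{y_i-X_{t_i}}\le C\Lambda h^2\sqrt{\eta d}\le C\mathcal E$. Since $G_j'$ is
independent of $(X,P,y_j)$, Lemma~\ref{lem:score} gives
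\[
 \bigl\lVert\E[\widehat g(y_j;G_j')\mid X,P]-g(X_{t_j})\bigr\rVert\le C\mathcal E\,.
\]
By the Hermite--Genocchi formula \cite{dB05}, the interpolation error of a curve
at $t\in[0,h]$ is $\prod_j(t-t_j)/J!$ times a weighted average of its $J$-th
derivative, with weights that do not depend on the curve. Stationarity and
Lemma~\ref{lem:generator} therefore give
\[
 \Bigl\lVert g(X_t)-\sum_j\ell_j(t)\,g(X_{t_j})\Bigr\rVert
 \le\frac{h^J}{J!}\,\norm{\cL^Jg}\le\bigl(3h\sqrt{J/\eta}\bigr)^J\sqrt d
 \le2^{-J}\sqrt d\le\mathcal E\,.
\]
Integrate this against $1$ and against $h-t$, and combine it with the preceding
display and \eqref{eq:weights}. The result is
$\norm{\bar\Psi-(X_h,P_h)}\le Ch\mathcal E$.

\smallskip\noindent\textbf{Fluctuation.}
The vector $U\deq(X/h+P,\,P)$ has potential $V_\eta(h(u_1-u_2))+|u_2|^2/2$, so its
law is $2$-smooth. Let $G$ collect all the $G_j,G_j'$. In the coordinates
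$(x/h,p)$, the output $\Psi(X,P)$ equals $U+F_1(U,G)$, where
\[
 F_1\deq-\Bigl(h^{-1}\sum_j\omega_{Jj}\,\widehat g(y_j;G_j')\,,\
 \sum_j\omega_j\,\widehat g(y_j;G_j')\Bigr)\,.
\]
As functions of $(U,G)$, the quantities $X+t_jP$, $\widehat g(X+t_jP;G_j)$,
$y_j$, and $\widehat g(y_j;G_j')$ are $C^1$, with Lipschitz constants at most
$2h$, $2\sqrt\eta$, $4h$, and $2\sqrt\eta$, respectively. Hence $F_1$ is
$4\Lambda h\sqrt\eta$-Lipschitz. Apply Lemma~\ref{lem:mean} with
$F_0(u,v)\deq\E F_1(u,G)$, so that $\bar f=0$. Returning to the coordinates
$(x,p)$ does not increase distances, and so
\[
 W_2\bigl(\Psi(X,P),\bar\Psi\bigr)\le C\Lambda^2h^2\eta\sqrt d\le Ch\mathcal E\,.
 \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:picard}}

\noindent\textbf{Contraction.}
Run two phases with the same noise and input difference $(x,p)$. Put
$\sigma\deq|x|+|p|$. By \eqref{eq:weights}, $\Delta y_j=x+O(h\sigma)$. Since
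$\prox(y)=y-\eta\nabla V(\prox(y))$, it follows that
$\Delta\widehat g(y_j;G_j')=H_jx+O(\sqrt\eta\,\sigma)$, where $H_j$ is an average
of Hessians of $V$. The difference of the outputs therefore has the form
\eqref{eq:form} with
\[
 \tau=h\,,\qquad H=h^{-1}\sum_j\omega_jH_j\,,\qquad|e_1|+|e_2|\le C\sqrt\eta\,\sigma\,.
\]
The matrix $H$ is a convex combination of the $H_j$, and $\sigma^2\le4\kappa\cD$.
So $e_1,e_2$ are $C\kappa\sqrt\eta$-small, and Lemma~\ref{lem:contr} applies by
the choice of $\eta$.

By \eqref{eq:init}, $W_2(\delta_{x_{\rm ref}},\pi_\eta)\le5\kappa\sqrt d$. Thus
\eqref{eq:global} and Proposition~\ref{prop:phase} show that the final position
$Y$ satisfies
\[
 W_2(Y,\pi_\eta)
 =O\Bigl(\kappa\sqrt d\,\exp\Bigl(-\frac{Nh}{16\kappa}\Bigr)+\kappa\mathcal E\Bigr)\,.
\]
This is at most $\sqrt\kappa\,\eps/4$ for suitable constants in $\eta$ and $N$.

\smallskip\noindent\textbf{Terminal step.}
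By Lemma~\ref{lem:score}(a), $W_2(R_y,R_{y'})\le|y-y'|+2\mathcal E$. So for any
terminal kernel $\widehat R$,
\[
 W_2(\widehat\pi,\pi)\le W_2(Y,\pi_\eta)+2\mathcal E+\sup_yW_2(\widehat R_y,R_y)\,.
\]
It is enough that the last term be at most $\sqrt\kappa\,\eps/2$. The FORS
routine \cite[Algorithm~A.3]{Picard}, run with zero blocks and no restarts,
returns $\widehat R_y=\cN(\prox(y),\frac\eta{1+\eta}I)$. This law is within
$\mathcal E/2$ of $\cN(\prox(y),\eta I)$, hence within
$2\mathcal E\le\sqrt\kappa\,\eps/4$ of $R_y$.

\smallskip\noindent\textbf{Query cost.}
The total number of gradient and proximal queries is
$4JN+1=O(\kappa\,\eta^{-1/2}\mathfrak L^3)$, which is the stated bound. \qed

\begin{thebibliography}{CCSW22}
\small

\bibitem[Adl81]{Adl81}
S.~L. Adler. Over-relaxation method for the Monte Carlo evaluation of the
partition function for multiquadratic actions. \emph{Phys. Rev. D} 23, 1981.

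\bibitem[AGS08]{AGS08}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and
in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

\bibitem[Ans04]{Ans04}
M.~Anshelevich. Appell polynomials and their relatives. \emph{Int. Math. Res.
Not.}, 2004.

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov
Diffusion Operators}. Springer, 2014.

\bibitem[CCBJ18]{CCBJ18}
X.~Cheng, N.~S. Chatterji, P.~L. Bartlett, and M.~I. Jordan. Underdamped Langevin
MCMC: a non-asymptotic analysis. \emph{COLT}, 2018.

\bibitem[CCLZ26a]{Picard}
F.~Chen, S.~Chewi, J.~Lu, and M.~S. Zhang. Smoothed Picard Hamiltonian Monte
Carlo. arXiv:2609.06906, 2026.

\bibitem[CCLZ26b]{PBPS}
F.~Chen, S.~Chewi, J.~Lu, and M.~S. Zhang. Accelerated high-accuracy sampling from
a warm start via the proximal bouncy particle sampler. arXiv:2609.06905, 2026.

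\bibitem[CCLZ26c]{Midpoint}
F.~Chen, S.~Chewi, J.~Lu, and M.~S. Zhang. Sharp dimensional analysis of midpoint
methods for Langevin sampling. arXiv:2610.06308, 2026.

\bibitem[CCSW22]{CCSW22}
Y.~Chen, S.~Chewi, A.~Salim, and A.~Wibisono. Improved analysis for a proximal
algorithm for sampling. \emph{COLT}, 2022.

\bibitem[dB05]{dB05}
C.~de~Boor. Divided differences. \emph{Surv. Approx. Theory} 1, 2005.

\bibitem[GYH+26]{GYH26}
W.~Guo, B.~Yuan, Y.~He, J.~Liang, M.~Tao, and Y.~Chen. Subpolynomial-query
proximal sampling beyond log-concavity. arXiv:2611.03442, 2026.

\bibitem[Imh63]{Imh63}
J.~P. Imhof. On the method for numerical integration of Clenshaw and Curtis.
\emph{Numer. Math.} 5, 1963.

\bibitem[LST21]{LST21}
Y.~T. Lee, R.~Shen, and K.~Tian. Structured logconcave sampling with a restricted
Gaussian oracle. \emph{COLT}, 2021.

\bibitem[Ope26]{OAI26}
OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling.
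Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[PW26]{PW26}
D.~Paulin and P.~A. Whalley. Theoretical guarantees for stochastic gradient
sampling methods via Gaussian convolution inequalities. arXiv:2604.24632, 2026.

\bibitem[Tre19]{Tre19}
L.~N. Trefethen. \emph{Approximation Theory and Approximation Practice}. SIAM,
extended edition, 2019.

\bibitem[YGC26]{YGC26}
B.~Yuan, W.~Guo, and Y.~Chen. Reflected proximal dynamics for accelerated
high-accuracy log-concave sampling and beyond. arXiv:2610.16248, 2026.

\end{thebibliography}
\end{document}
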